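\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Rr}{\mathfrak{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
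\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Bundles over symmetric spaces of higher rank]{Nonnegative curvature on vector bundles over symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a simply connected compact symmetric space without rank one factors. We prove that a vector bundle is the normal bundle of a soul isometric to $S$ if and only if it is homogeneous. If rank one factors are allowed, the same description holds up to the addition of trivial bundles. This answers the converse soul question with prescribed soul for the former spaces, and its stable version for all simply connected compact symmetric spaces. The main step is a rigidity theorem for connections whose curvature vanishes along the flats of $S$.
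\end{abstract}

\maketitle

\section{Introduction and statement of results}

The study of noncompact manifolds of nonnegative curvature rests on the following result of Cheeger and Gromoll.

\begin{thm*}[The Soul Theorem \cite{CG}]
Every complete noncompact Riemannian manifold with nonnegative sectional curvature contains a closed, totally convex and totally geodesic submanifold, its soul, and is diffeomorphic to the normal bundle of that submanifold.
\end{thm*}

Let $S$ be a closed Riemannian manifold with nonnegative sectional curvature. We say that a real vector bundle $E$ is \emph{realized over $S$} if some complete nonnegatively curved manifold has a soul isometric to $S$ whose normal bundle corresponds to $E$ under the isometry. We write $k$ for the trivial real bundle of rank $k$.

\begin{question}
Which vector bundles $E$ are realized over $S$? For which $E$ is $E\oplus k$ realized for some $k$?
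\end{question}

If $S=G/H$ carries a metric induced from a biinvariant metric on a compact Lie group $G$, then O'Neill's formula shows that every homogeneous bundle $G\times_HV$ is realized. The problem is to decide whether there are others.

\"Ozaydin and Walschap \cite{OW} found the first obstructions, for flat $S$, and Belegradek and Kapovitch \cite{BK1,BK2} found many more for bases with infinite fundamental group. For simply connected bases, Wilking \cite[Section 3]{Wi} observed that the normal holonomy of a soul that is a Riemannian product splits into commuting subgroups. He deduced that only trivial bundles are realized over $\Sph^3\times\Sph^3$. This argument gives no information when $S$ is irreducible.

On the positive side, Grove and Ziller \cite{GZ} constructed nonnegatively curved metrics on all vector bundles over $\Sph^4$, with souls that need not be round. Rigas \cite{Ri} settled the stable question for spheres, and Gonz\'alez-\'Alvaro extended his result as follows.

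\begin{thm*}[Gonz\'alez-\'Alvaro \cite{Go}]
Every real vector bundle $E$ over a compact rank one symmetric space is stably equivalent to a homogeneous one. In particular $E\oplus k$ is realized for some $k$.
\end{thm*}

Further positive results are in \cite{GoZ,AGZ,Sh}. Gonz\'alez-\'Alvaro and Zibrowius \cite{GoZ} also pointed out that over many homogeneous spaces some stable classes contain no homogeneous bundle, so that the method of \cite{Go} says nothing about them.

We show that over symmetric spaces these classes cannot be realized by any method, and that in higher rank no stabilization is needed to obtain a classification. A simply connected compact symmetric space will always be written as $S=G/H$, where $G$ is the universal cover of the identity component of its isometry group. The word \emph{homogeneous} refers to this presentation.

\begin{mainthm}
Let $E$ be a real vector bundle over a simply connected compact symmetric space $S$.
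\begin{enumerate}
\item Suppose that no irreducible factor of $S$ has rank one. Then $E$ is realized over $S$ if and only if $E$ is homogeneous.
\item For arbitrary $S$, the bundle $E\oplus k$ is realized over $S$ for some $k$ if and only if $E$ is stably equivalent to a homogeneous bundle.
\end{enumerate}
\end{mainthm}

No symmetry of the total space is assumed. If in part (1) no factor is Hermitian, then $H$ is semisimple, so only finitely many bundles of each rank are realized. Part (2) says that the conclusion of the theorem of \cite{Go} holds for $S$ exactly when the real representations of $H$ generate the real $K$-theory of $S$. This fails for $\SU(3)$, and by \cite{GoZ} for $\Sph^2\times\Sph^2\times\Sph^2\times\Sph^2$. The restriction on the factors in part (1) is necessary, see Remark \ref{rem sphere}.

Part (1) comes from a statement about principal bundles. We call a connection \emph{flat along flats} if its curvature vanishes on every tangent plane of zero sectional curvature.

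\begin{thm}\label{thm principal}
Let $S=G/H$ be a simply connected compact symmetric space without rank one factors. For a principal bundle $P\to S$ with compact structure group $L$, the following are equivalent:
\begin{enumerate}[(a)]
\item $P$ has an $L$-invariant metric of nonnegative sectional curvature for which $P\to S$ is a Riemannian submersion;
\item $P$ has a connection that is flat along flats;
\item $P$ is isomorphic to $G\times_\rho L$ for a homomorphism $\rho:H\to L$.
\end{enumerate}
\end{thm}

Guijarro, Sadun and Walschap \cite{GSW} proved that a connection with \emph{parallel} curvature over such a space is homogeneous, and Tapp \cite{Ta} proved that radially symmetric connections over round spheres are parallel. A connection that is flat along flats need not be parallel, nor even invariant: on a trivial circle bundle, the $1$-form dual to any Killing field is an example. We show instead that the entire straight line through such a connection in the direction of the Yang--Mills gradient consists of connections that are flat along flats. We also show that the energy attains a minimum on this class. A minimizer is then a Yang--Mills connection, and this forces its curvature to be parallel.

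For Lie groups we obtain the following. The second part depends only on the diffeomorphism type of the total space.

\begin{thm}\label{thm groups}
Let $M$ be a simply connected compact Lie group.
\begin{enumerate}
\item Only trivial bundles are realized over $M$ with a biinvariant metric.
\item Let $E$ be a vector bundle over $M$ with a nonzero rational Pontryagin class of positive degree, and let $k\geq0$. Then no complete metric of nonnegative sectional curvature on the manifold $E\times\R^k$ has a soul with nonnegative curvature operator.
\end{enumerate}
\end{thm}

Bundles as in (2) exist whenever $H^{4j}(M,\Q)\neq0$ for some $j>0$. This holds for $\SU(3)$ and for all groups of rank at least four.

All our obstructions involve a hypothesis on the metric of the soul. We do not decide whether some vector bundle over a simply connected closed manifold of nonnegative curvature admits no nonnegatively curved metric at all. Nor do we classify the unstable bundles realized over rank one spaces.

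Section \ref{sec prelim} collects the facts we need about symmetric spaces, connections and souls. Section \ref{sec irreducible} treats irreducible spaces of higher rank and ends with the proof of Theorem \ref{thm principal}. The two parts of the Main Theorem are proved in Sections \ref{sec unstable} and \ref{sec stable}, and Theorem \ref{thm groups} in Section \ref{sec groups}.

\section{Homogeneous bundles and connections}\label{sec prelim}

\subsection{Symmetric spaces}
We refer to \cite{He} for this subsection. Let $S=G/H$ be as above; the group $H$ is connected. Write $\fg=\fh\oplus\fp$ for the Cartan decomposition and extend the metric on $\fp$ to an $\Ad$-invariant inner product on $\fg$. The algebra $\fh=[\fp,\fp]$ acts faithfully on $\fp$, and
$$R(X,Y)Z=-[[X,Y],Z].$$
Thus a plane has zero curvature exactly when it is spanned by commuting vectors. We use this notation at every point of $S$; parallel transport preserves all the brackets. If $S$ is irreducible, with Einstein constant $\lambda>0$, then for an orthonormal basis $e_i$ of $\fp$
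\begin{equation}\label{eq ricci}
\sum_i[[e_i,Z],e_i]=\lambda Z .
\end{equation}

The maximal abelian subspaces of $\fp$ are conjugate under $H$. Let $\fa$ be one of them, and regard its restricted roots as vectors in $\fa$. They form a root system, which is irreducible if $S$ is. There are orthogonal decompositions
$$\fp=\fa\oplus\sum_\beta\fp_\beta,\qquad \fh=\fm\oplus\sum_\beta\fh_\beta,$$
where $\beta$ runs over the roots up to sign and $\fm$ centralizes $\fa$. For each root there is an isomorphism $X\mapsto\kappa_X$ from $\fp_\beta$ to $\fh_\beta$ such that, for $Y\in\fa$,
\begin{equation}\label{eq roots}
[Y,X]=\la\beta,Y\ra\kappa_X,\qquad[\kappa_X,Y]=\la\beta,Y\ra X,\qquad[\kappa_X,X]=-|X|^2\beta .
\end{equation}

We call $(X,Z)$ a \emph{root pair} if $X\in\fp_\beta$ and $Z\in\fa\cap\beta^\perp$ for some $\fa$ and $\beta$. The vectors of a root pair commute, and the set of root pairs is $H$-invariant. By \eqref{eq roots}, for $X\neq0$ the group $\exp(t\kappa_X)$ fixes $\fa\cap\beta^\perp$ and rotates the plane spanned by $X$ and $\beta$. Hence
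\begin{equation}\label{eq pair}
(\beta,Z)\ \text{ is a root pair for every } Z\in\fa\cap\beta^\perp .
\end{equation}

\subsection{Connections}
Let $P$ be a principal bundle with compact structure group $L$ over a Riemannian manifold. Fix an invariant inner product on the Lie algebra of $L$. The curvature $F$ of a connection $\omega$ is a $2$-form with values in $\ad P$. We normalize it to act on associated vector bundles as $\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$. We write $D$ for the covariant derivative of $\ad P$-valued tensors, $d^\omega$ for the exterior covariant derivative and $\delta$ for its adjoint.

We recall three standard facts. First, $d^\omega F=0$ and $\delta\delta F=0$. Second, if $\psi$ is an $\ad P$-valued $1$-form, the curvature of $\omega+\psi$ is
\begin{equation}\label{eq variation}
F(X,Y)+d^\omega\psi(X,Y)+[\psi(X),\psi(Y)].
\end{equation}
Third, the Ricci identity reads
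\begin{equation}\label{eq commutator}
(D^2_{X,Y}\psi-D^2_{Y,X}\psi)(Z)=[F(X,Y),\psi(Z)]-\psi(R(X,Y)Z),
\end{equation}
and similarly for other tensors.

The next lemma is a version for principal bundles of the theorem in \cite{GSW}.

\begin{lem}\label{lem parallel}
Let $\omega$ be a connection on $P\to S=G/H$. Suppose that $DF=0$ and that $F(X,Y)=\varphi([X,Y])$, where at each point $\varphi$ is a linear map from $\fh$ to the fiber of $\ad P$. Then $P\cong G\times_\rho L$ for a homomorphism $\rho:H\to L$.
\end{lem}

\begin{proof}
Pull $P$ and $\omega$ back by $q:G\to S$, and regard the elements of $\fg$ as left-invariant vector fields. Each $\kappa\in\fh$ gives a section $\varphi(\kappa)$ of $q^*\ad P$. The condition $DF=0$ and the $H$-equivariance of $\varphi$ say that
$$\nabla_U\,\varphi(\kappa)=\varphi([U_\fh,\kappa])\qquad(U\in\fg).$$
Applying the curvature $F(X,Y)$, with $X,Y\in\fp$, to this section gives
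$$[\varphi([X,Y]),\varphi(\kappa)]=-\varphi([[X,Y],\kappa]).$$
So $-\varphi$ is a Lie algebra homomorphism at each point.

The $1$-form $a(U)=\varphi(U_\fh)$ is invariant under the right action of $H$, and
$$d^\omega a(U,V)=\varphi([U_\fh,V_\fh])-\varphi([U_\fp,V_\fp]).$$
By \eqref{eq variation}, $q^*\omega+a$ is a flat $H$-invariant connection on $q^*P$. Since $G$ is simply connected, it has a parallel section, which we view as a map $s:G\to P$ covering $q$. For $h\in H$ the section $g\mapsto s(gh)$ is parallel too, so it equals $s(g)\rho(h)$ for a constant $\rho(h)\in L$. Then $\rho$ is a homomorphism, and $[g,l]\mapsto s(g)l$ is the required isomorphism.
\end{proof}

The following is the splitting observed by Wilking \cite[Section 3]{Wi}.

\begin{lem}\label{lem product}
Let $P$ be a principal $L$-bundle over a Riemannian product $S_1\times\dots\times S_r$, with a connection that is flat along flats. Then there are pairwise commuting closed subgroups $L_i\subset L$ and principal $L_i$-bundles $P_i\to S_i$, with connections that are flat along flats, such that
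$$P\cong(P_1\times\dots\times P_r)\times_{L_1\times\dots\times L_r}L .$$
\end{lem}

\begin{proof}
Given curves in two different factors, the connection is flat on the rectangle they span. Thus parallel transports in the directions of different factors can be performed in any order.

Fix $u\in P$ and identify each $S_i$ with the slice through the point below $u$. The holonomy groups at $u$ of the bundles $P|_{S_i}$ commute with each other; let $L_i$ be their closures. Let $P_i\subset P|_{S_i}$ consist of the points $\tau_c(u)\,l$, where $\tau_c$ is parallel transport along a curve $c$ in $S_i$ and $l\in L_i$. This is a principal $L_i$-bundle to which the connection restricts. The map
$$\big(\tau_{c_1}(u)l_1,\dots,\tau_{c_r}(u)l_r\big)\longmapsto\tau_{(c_1,\dots,c_r)}(u)\,l_1\cdots l_r$$
is well defined, because any chosen factor may be traversed first. It is smooth and equivariant, so it induces the isomorphism.
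\end{proof}

\subsection{Nonnegative sectional curvature}
Both parts of the next lemma are well known; see \cite[Section 2]{Go} and \cite[Section 3]{Wi}.

\begin{lem}\label{lem soul}
\begin{enumerate}
\item Every homogeneous vector bundle over $S=G/H$ is realized over $S$.
\item The normal connection of any soul is flat along flats.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), give $G\times_HV$ the quotient of the product of the biinvariant metric on $G$ and an invariant Euclidean metric on $V$. It is nonnegatively curved by O'Neill's formula. The zero section is a soul and is isometric to $S$.

For (2), let $X,Y$ be tangent and $V,W$ normal to the soul, and let $R$ be the ambient curvature tensor. The soul is totally geodesic, so $F(X,Y)W=R(X,Y)W$. By \cite[Theorem 3.1]{CG} we have $R(X,V)V=R(V,X)X=0$. Polarization and the Bianchi identity then give $R(X,Y)W=2R(X,W)Y$. If $X,Y$ span a plane of zero curvature, it follows that
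$$0\leq\la R(X+tV,Y+tW)(Y+tW),X+tV\ra=3t^2\la F(X,Y)W,V\ra+O(t^3).$$
Since $W$ may be replaced by $-W$, we conclude that $F(X,Y)=0$.
\end{proof}

\section{Irreducible spaces of higher rank}\label{sec irreducible}

Until Subsection \ref{subsec proof principal}, $S$ is irreducible and has rank at least two.

\subsection{The isotropy representation}
We use the holonomy theorem of Simons \cite{Si,Ol} in the following form. Let a compact connected group act orthogonally and irreducibly on a Euclidean space, but not transitively on its unit sphere. Then it fixes every algebraic curvature tensor with values in its Lie algebra. The first lemma is a standard consequence.

\begin{lem}\label{lem forms}
Every $2$-form on $\fp$ that vanishes on all commuting pairs is of the form $(X,Y)\mapsto\la\kappa,[X,Y]\ra=\la[\kappa,X],Y\ra$ for a unique $\kappa\in\fh$.
\end{lem}

\begin{proof}
Write the form as $\la AX,Y\ra$ with $A$ skew-symmetric. If $f$ is an $H$-invariant polynomial on $\fp$, then its gradient at $X$ is orthogonal to $[\fh,X]$, and so commutes with $X$. Hence $df_X(AX)=0$. Invariant polynomials separate orbits, so $\exp(tA)$ preserves every $H$-orbit.

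Let $H'$ be the identity component of the group of all orthogonal maps that preserve every $H$-orbit. It contains $\Ad H$, so it is irreducible and $R$ takes values in its Lie algebra. It is not transitive on the unit sphere, because the rank is at least two. By Simons' theorem $H'$ fixes $R$. The identity component of the orthogonal stabilizer of $R$ is $\Ad H$, so $A\in\ad\fh$.
\end{proof}

The second lemma is contained in the computation of weak curvature tensors by Leistner \cite{Le} and Galaev \cite[Table 1]{Ga}. We give a proof that uses no classification.

\begin{lem}\label{lem weak}
Let $T:\fp\to\fh$ be a linear map such that, for all $X,Y,Z\in\fp$,
\begin{equation}\label{eq cyclic}
\la T(X),[Y,Z]\ra+\la T(Y),[Z,X]\ra+\la T(Z),[X,Y]\ra=0 .
\end{equation}
Then $T(X)=[X,W]$ for a unique $W\in\fp$.
\end{lem}

\begin{proof}
View $\fh$ as an algebra of skew-symmetric endomorphisms of $\fp$. The maps $X\mapsto[X,W]$ satisfy \eqref{eq cyclic} by the Jacobi identity, and for them $\sum_iT(e_i)e_i=\lambda W$ by \eqref{eq ricci}. So we may assume that $\sum_iT(e_i)e_i=0$ and $T\neq0$, and look for a contradiction.

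Let $\kappa_a$ be a basis of $\fh$ that is orthonormal for $(\kappa,\kappa')=-\frac12\tr_\fp(\kappa\kappa')$. Write $T=\sum_av_a\otimes\kappa_a\in\fp\otimes\fh$, so that $\sum_a\kappa_av_a=0$. Put $T_{ijk}=\la T(e_i)e_j,e_k\ra$. Multiplying $T_{ijk}+T_{jki}+T_{kij}=0$ by $T_{ijk}$ and summing gives
$$\sum_a|v_a|^2=-\sum_{a,b}\la\kappa_b\kappa_av_b,v_a\ra=\sum_{a,b}\la[\kappa_a,\kappa_b]v_b,v_a\ra .$$
The right side is $\la\Omega T,T\ra$, where $\Omega=-\sum_c\kappa_c\otimes\ad\kappa_c$. Thus the symmetric operator $\Omega$ has an eigenvalue at least $1$.

Now $2\Omega$ is the Casimir operator of $\fp\otimes\fh$ minus those of the two factors. On a tensor product of irreducible modules with highest weights $\mu$ and $\theta$, its eigenvalues are therefore at most $2(\mu,\theta)$. So there are a weight $\mu$ of $\fp_\C$ and a root $\theta$ of $\fh_\C$ with $(\mu,\theta)\geq1$. Let $\theta^\vee$ be the coroot and put $m=\mu(\theta^\vee)$. Our normalization gives
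$$(\mu,\theta)=\frac{4m}{\sum_\nu\nu(\theta^\vee)^2},$$
where $\nu$ runs over the weights of $\fp_\C$ with multiplicity. Hence $2m^2\leq\sum_\nu\nu(\theta^\vee)^2\leq4m$. If $m=2$, the only nonzero eigenvalues of $\theta^\vee$ are $\pm2$, each occurring once. If $m=1$, there are at most four of them, all equal to $\pm1$. So the subalgebra $\mathfrak{su}(2)\subset\fh$ determined by $\theta$ acts on $\fp$ as $V\oplus V^\perp$, where $V^\perp$ is trivial and $V$ is $\R^3$ or $\C^2$. In both cases the corresponding group is transitive on the unit sphere of $V$.

If $X$ and $Y$ commute, then $\la\kappa X,Y\ra=0$ for all $\kappa\in\mathfrak{su}(2)$. By transitivity, their projections to $V$ are linearly dependent. Fix orthonormal vectors $v,w\in V$. By Lemma \ref{lem forms}, the infinitesimal rotation $\kappa$ of the plane spanned by $v$ and $w$, with $\kappa v=w$, belongs to $\fh$.

Choose a maximal abelian subspace $\fa$ containing $v$. Its projection to $V$ is $\R v$, so $\kappa$ annihilates $\fa\cap v^\perp$. Therefore $w=\kappa v$ commutes with $\fa\cap v^\perp$, and $\sigma=\exp(\pi\kappa)$ acts on $\fa$ as the reflection in $v^\perp$. The root system is irreducible of rank at least two, so some root $\beta$ is neither proportional nor orthogonal to $v$. As $\beta$ is not orthogonal to $\fa\cap v^\perp$, the space $\fp_\beta$ is orthogonal to $w$. It is also orthogonal to $v$, so $\sigma$ fixes it. But $\sigma\fp_\beta=\fp_{\sigma\beta}$ and $\sigma\beta\neq\pm\beta$, a contradiction.
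\end{proof}

\subsection{The derivative of the curvature}

\begin{prop}\label{prop line}
Let $\omega$ be a connection on $P\to S$ that is flat along flats. There is a smooth $\ad P$-valued $1$-form $\psi$ such that
\begin{equation}\label{eq DF}
(D_XF)(Y,Z)=\psi([[Y,Z],X]),\qquad\delta F=-\lambda\psi .
\end{equation}
Whenever $[Y,Z]=0$, it satisfies
\begin{equation}\label{eq psi}
(D_Y\psi)(Z)=0\qquad\text{and}\qquad[\psi(Y),\psi(Z)]=0 .
\end{equation}
In particular, $\omega+t\psi$ is flat along flats for every $t\in\R$.
\end{prop}

\begin{proof}
The last assertion follows from \eqref{eq psi} and \eqref{eq variation}. We prove the others in three steps.

\smallskip
\emph{Step 1: the form $\psi$.} Parallel transport preserves commuting pairs, so $D_XF$ vanishes on them. By Lemma \ref{lem forms}, each scalar component of $DF$ at a point has the form $\la T(X),[Y,Z]\ra$. The identity $d^\omega F=0$ is then \eqref{eq cyclic}. By Lemma \ref{lem weak}, the component equals
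$$\la[X,W],[Y,Z]\ra=\la W,[[Y,Z],X]\ra$$
for some $W\in\fp$. This gives the first formula in \eqref{eq DF}. Contracting it and using \eqref{eq ricci} gives the second, which also shows that $\psi$ is smooth.

\smallskip
\emph{Step 2: the first identity in \eqref{eq psi}.} Put $B(X,Y)=(D_X\psi)(Y)$. If $U$ and $V$ commute, then $F(U,V)=0$ and $R(U,V)=0$, so $D^2_{U,V}F=D^2_{V,U}F$. By \eqref{eq DF} and $\fh=[\fp,\fp]$, this means that
$$B(U,[\kappa,V])=B(V,[\kappa,U])\qquad\text{for all }\kappa\in\fh .$$
Let $(X,Z)$ be a root pair with respect to $\fa$ and $\beta$, and choose $Y\in\fa$ with $\la\beta,Y\ra=1$. Taking $U=Z$, $V=Y$ and $\kappa=\kappa_X$, we get $B(Z,X)=0$ from \eqref{eq roots}. By \eqref{eq pair} we then have, for every $\fa$ and every root $\beta$,
\begin{equation}\label{eq eigen}
B(Z,\beta)=0\qquad\text{for all }Z\in\fa\cap\beta^\perp .
\end{equation}

Work at one point and with one scalar component of $B$. Write its restriction to $\fa$ as $\la\,\cdot\,,b\,\cdot\,\ra$ with $b$ an endomorphism of $\fa$. By \eqref{eq eigen}, every root is an eigenvector of $b$. If two roots are neither orthogonal nor proportional, then their sum or their difference is a root, so they have the same eigenvalue. By irreducibility, $b$ is a scalar $c(\fa)$.

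Consider the smooth function $h\mapsto c(\Ad_h\fa)$ on $H$. It is invariant under right translation by $\exp\fm$. It is also invariant under right translation by each $\exp\fh_\beta$, since these elements fix the subspace $\fa\cap\beta^\perp$, which is nonzero because the rank is at least two. The spaces $\fm$ and $\fh_\beta$ span $\fh$, so the function is a constant $c$. Thus $B(X,X)=c|X|^2$ for all $X\in\fp$. The trace of $B$ is $-\delta\psi=\lambda^{-1}\delta\delta F=0$, so $c=0$. Hence $B$ vanishes on every maximal abelian subspace, as claimed.

\smallskip
\emph{Step 3: the second identity in \eqref{eq psi}.} Since $B$ vanishes on commuting pairs, so do its covariant derivatives. That is, $(D^2_{U,V}\psi)(W)=0$ whenever $[V,W]=0$. Let $X,Y,Z$ be as in Step 2. Then $Z$ commutes with both $X$ and $Y$, and $R(X,Y)Z=0$. So \eqref{eq commutator} reduces to
$$[F(X,Y),\psi(Z)]=0 .$$
This remains true when $X,Y,Z$ are parallel transported along the geodesic with initial velocity $Y$. Differentiate along that geodesic. We have $(D_Y\psi)(Z)=0$ by Step 2, while \eqref{eq DF} and \eqref{eq roots} give
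$$(D_YF)(X,Y)=\psi([[X,Y],Y])=-\psi(X).$$
Therefore $[\psi(X),\psi(Z)]=0$ for every root pair $(X,Z)$. By \eqref{eq pair}, $\psi(\beta)$ commutes with $\psi(Z)$ for all $Z\in\fa\cap\beta^\perp$, and hence for all $Z\in\fa$. The roots span $\fa$, so the proof is complete.
\end{proof}

\subsection{The Yang--Mills energy}

\begin{prop}\label{prop minimum}
If $P\to S$ has a connection that is flat along flats, then the energy $\|F\|_{L^2}^2$ attains its infimum on the set of such connections.
\end{prop}

\begin{proof}
Let $\omega$ be flat along flats, let $\psi$ be given by Proposition \ref{prop line}, and put $\Lambda=\sup|F|$. We first bound all covariant derivatives of $F$ in terms of the energy. The letter $C$ denotes constants that depend only on $S$ and $L$.

By \eqref{eq psi}, the tensor $D\psi$ is skew-symmetric. Denote the right side of \eqref{eq commutator} by $\Theta(X,Y;Z)$. As for an ordinary Killing field, skew-symmetry and \eqref{eq commutator} give
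\begin{equation}\label{eq killing}
2(D^2_{X,Y}\psi)(Z)=\Theta(X,Y;Z)-\Theta(Y,Z;X)+\Theta(Z,X;Y).
\end{equation}
So $|D^2\psi|\leq C(1+\Lambda)|\psi|$, and integration by parts yields
$$\|D\psi\|_{L^2}\leq C(1+\Lambda)^{1/2}\|\psi\|_{L^2}.$$
On the other hand, by \eqref{eq DF},
$$\lambda\|\psi\|^2_{L^2}=-\int_S\la F,d^\omega\psi\ra\leq C\|F\|_{L^2}\|D\psi\|_{L^2}.$$
Together these give
\begin{equation}\label{eq L2}
\|\psi\|_{L^2}\leq C(1+\Lambda)^{1/2}\|F\|_{L^2}.
\end{equation}

Next, \eqref{eq psi} shows that $\psi(\gamma')$ is parallel along every geodesic $\gamma$. For a unit vector $X$ at a point $x$, we thus have $|\psi|\geq|\psi_x(X)|$ along the geodesic with initial velocity $X$. Squaring and integrating in polar coordinates over a ball of fixed small radius around $x$, we obtain
\begin{equation}\label{eq sup}
\sup|\psi|\leq C\|\psi\|_{L^2}.
\end{equation}

By \eqref{eq DF}, the function $|F|$ is Lipschitz with constant $C\sup|\psi|$. With \eqref{eq L2} and \eqref{eq sup}, this gives
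$$\Lambda\leq C\|F\|_{L^2}+C\sup|\psi|\leq C(1+\Lambda)^{1/2}\|F\|_{L^2}.$$
Hence an energy bound implies a bound for $\Lambda$, and then for $\sup|\psi|$, $\sup|D^2\psi|$ and $\|D\psi\|_{L^2}$. The last two bound $\sup|D\psi|$. Differentiating \eqref{eq DF} and \eqref{eq killing} repeatedly, we bound $\sup|D^jF|$ for every $j$.

Now take a minimizing sequence. What remains is an elementary case of Uhlenbeck's compactness theorem \cite{Uh}. Cover $S$ by finitely many small geodesic balls, and for each connection trivialize $P$ over slightly larger balls by radial parallel transport. The bounds on $D^jF$ bound all derivatives of the connection forms and of the transition functions. So a subsequence converges smoothly to a connection on a principal $L$-bundle. The transition functions of this bundle are uniform limits of transition functions of $P$, so it is isomorphic to $P$. The limit connection is flat along flats and has minimal energy.
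\end{proof}

\subsection{Proof of Theorem \ref{thm principal}}\label{subsec proof principal}

If (c) holds, a product of biinvariant metrics on $G\times L$ induces a metric on $P=(G\times L)/H$ as in (a).

If (a) holds, the orthogonal complements of the fibers define a connection. By O'Neill's formula, the curvature of a plane in $S$ is the curvature of its horizontal lift plus a positive multiple of the squared length of the vertical vector determined by $F$ on that plane. Both summands are nonnegative, so (b) follows.

Assume (b), and suppose first that $S$ is irreducible. Let $\omega$ be a minimizer given by Proposition \ref{prop minimum}, and let $\psi$ be its associated $1$-form. By Proposition \ref{prop line}, all the connections $\omega+t\psi$ are flat along flats. If $F_t$ denotes their curvature, minimality gives
$$0=\frac{d}{dt}\Big|_{t=0}\|F_t\|^2_{L^2}=2\int_S\la\delta F,\psi\ra=-2\lambda\|\psi\|_{L^2}^2 .$$
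So $\psi=0$, and $DF=0$ by \eqref{eq DF}. Lemma \ref{lem forms} shows that $F(X,Y)$ is a linear function of $[X,Y]$, and Lemma \ref{lem parallel} gives (c).

In general, let $S_i=G_i/H_i$ be the irreducible factors of $S$ and apply Lemma \ref{lem product}. By the irreducible case, $P_i\cong G_i\times_{\rho_i}L_i$ for homomorphisms $\rho_i:H_i\to L_i$. Their images commute, so their product is a homomorphism $\rho:H\to L$, and $P\cong G\times_\rho L$. \qed

\section{Spaces without rank one factors}\label{sec unstable}

\begin{proof}[Proof of part (1) of the Main Theorem]
Homogeneous bundles are realized by Lemma \ref{lem soul}. Conversely, if $E$ is realized, the same lemma gives a connection on its orthonormal frame bundle that is flat along flats. By Theorem \ref{thm principal}, the frame bundle is associated to an orthogonal representation $V$ of $H$. Hence $E\cong G\times_HV$.
\end{proof}

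\begin{rem}
The argument also restricts souls that are not symmetric. Let $S$ be as in Theorem \ref{thm principal}, and let $f$ be a totally geodesic isometric immersion of $S$ into an arbitrary soul with normal bundle $\nu$. The induced connection on $f^*\nu$ is flat along flats, so $f^*\nu$ is homogeneous.
\end{rem}

\begin{rem}\label{rem sphere}
Part (1) fails for the round sphere $\Sph^5=\Spin(6)/\Spin(5)$. Start from a biinvariant metric on $\SU(3)$ and multiply it by $4/3$ in the direction of the circle that centralizes $\SU(2)$. The resulting left-invariant metric is nonnegatively curved by \cite[Lemma 2.4]{GZ}. It is right-invariant under $\SU(2)$ and induces a round metric on $\SU(3)/\SU(2)$. So the nontrivial bundle $\SU(3)\times_{\SU(2)}\R^3$, defined by the adjoint representation, is realized over the round sphere. It is not homogeneous under $\Spin(6)$, because $\Spin(5)$ has no nontrivial representation of dimension three.
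\end{rem}

\section{Spaces with rank one factors}\label{sec stable}

\subsection{The $K$-theory of rank one spaces}
Let $\F$ be $\R$, $\C$ or $\Hq$. Write $\Rr_\F(H)$ and $K_\F(S)$ for the Grothendieck groups of $\F$-representations of $H$ and of $\F$-vector bundles over $S$. Passing to the associated bundle defines a map
$$\alpha_\F:\Rr_\F(H)\longrightarrow K_\F(S).$$
A real vector bundle is stably equivalent to a homogeneous one exactly when its class lies in the image of $\alpha_\R$; see \cite[Section 2]{Go}.

We write $r:K_\C\to K_\R$ for realification, $q:K_\C\to K_\Hq$ for quaternionification and $t$ for complex conjugation. Tensor products make $K_\R\oplus K_\Hq$ a $\Z_2$-graded ring. The same operations exist for representations, and the maps $\alpha_\F$ commute with them.

The real and complex cases of the next lemma are in \cite{Go}. We also need the quaternionic case, and we prove the three together by the method of \cite{GoZ}.

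\begin{lem}\label{lem rank one}
If $S=G/H$ is a simply connected compact rank one symmetric space, then $\alpha_\F$ is surjective for $\F=\R,\C,\Hq$.
\end{lem}

\begin{proof}
Let $S=\Sph^n$. By the theorem of Atiyah, Bott and Shapiro \cite{ABS}, the reduced group $\widetilde K_\F(\Sph^n)$ is generated by the stable classes of the bundles $\Spin(n+1)\times_{\Spin(n)}M^0$. Here $M^0\oplus M^1$ runs over the graded $\F$-modules of the Clifford algebra of $\R^n$. The quaternionic case of that theorem follows from the real case in dimension $n+4$; see also \cite[Chapter 3]{Hu}.

In the remaining cases $H$ has maximal rank, so $\alpha_\C$ is surjective by Pittie's theorem \cite{Pi}. Hence $rK_\C(S)\subset\im\alpha_\R$ and $qK_\C(S)\subset\im\alpha_\Hq$. Since $S$ has only even-dimensional cells, a lemma of Bousfield (\cite[Lemma 4.7]{Bo}, see \cite[Section 2]{GoZ}) says that the natural maps to $K_\C(S)$ induce an isomorphism
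$$K_\R(S)/rK_\C(S)\ \oplus\ K_\Hq(S)/qK_\C(S)\ \cong\ \ker(1-t)/\im(1+t).$$
It therefore suffices to show that real and quaternionic homogeneous bundles generate the group on the right.

For $\HP^n$ and the Cayley plane, $H$ is $\Sp(1)\times\Sp(n)$ and $\Spin(9)$ respectively. All irreducible complex representations of these groups are of real or quaternionic type, so the claim follows from the surjectivity of $\alpha_\C$.

For $\CP^n$ we have $K_\C(S)=\Z[x]/(x^{n+1})$ and $t(x)=-x+x^2-\cdots$. For $i\geq1$, the elements $(1+t)x^{2i-1}$ and $(1+t)x^{2i}$ have lowest terms $(2i-1)x^{2i}$ and $2x^{2i}$. So if $2i\leq n$, then $\im(1+t)$ contains an element with lowest term $x^{2i}$. The lowest term of a nonzero $t$-invariant element has even degree. Subtracting successively, we see that the quotient is generated by the trivial line bundle.
\end{proof}

\subsection{Proof of part (2) of the Main Theorem}
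We prove a slightly stronger statement, in which the rank one factors may carry any metric.

\begin{prop}\label{prop stable}
Let $S=S_0\times S_1\times\dots\times S_m=G/H$ be a simply connected compact symmetric space, where $S_0$ has no rank one factor and $S_1,\dots,S_m$ have rank one. Give $S$ the product of a symmetric metric on $S_0$ and arbitrary Riemannian metrics on $S_1,\dots,S_m$. If a Euclidean vector bundle $E$ over $S$ has a metric connection that is flat along flats, then its class lies in the image of $\alpha_\R$.
\end{prop}

\begin{proof}
By Lemma \ref{lem product}, $E$ is associated to a product $P_0\times\dots\times P_m$ of principal bundles by a real representation $V$ of a product $L_0\times\dots\times L_m$ of compact groups. We may assume that $V$ is irreducible.

Let $W_i$ be any $\F$-representation of $L_i$. Then the class of $P_i\times_{L_i}W_i$ lies in the image of the map $\alpha_\F$ of the factor $S_i$. For $i=0$ this holds because $P_0$ is homogeneous by Theorem \ref{thm principal}. For $i\geq1$ it holds by Lemma \ref{lem rank one}.

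If $V\otimes\C$ is reducible, then $V$ is the realification of an external tensor product $W_0\otimes\dots\otimes W_m$ of complex representations. The class of $E$ is then the realification of a product of classes in the image of $\alpha_\C$.

If $V\otimes\C$ is irreducible, it is an external tensor product of self-conjugate irreducible representations $W_i$. Each of these is of real or quaternionic type, and an even number are quaternionic. The class of $E$ is then a product, in the graded ring $K_\R(S)\oplus K_\Hq(S)$, of classes in the images of $\alpha_\R$ and $\alpha_\Hq$.

In both cases the class of $E$ lies in the image of $\alpha_\R$.
\end{proof}

If $E\oplus k$ is realized over $S$, then Lemma \ref{lem soul} and Proposition \ref{prop stable} show that $E$ is stably equivalent to a homogeneous bundle. Conversely, if $E$ is stably equivalent to a homogeneous bundle, then $E\oplus k$ is homogeneous for some $k$, and it is realized by Lemma \ref{lem soul}. This completes the proof of the Main Theorem. \qed

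\section{Lie groups}\label{sec groups}

\begin{proof}[Proof of Theorem \ref{thm groups}]
(1) The group $M$ is the Riemannian product of its simple factors $M_i$. Suppose that $E$ is realized over $M$. By Lemmas \ref{lem soul} and \ref{lem product}, its frame bundle is induced from a product of principal bundles $P_i\to M_i$ with connections that are flat along flats. If $M_i=\SU(2)$, then $P_i$ is trivial, because $\pi_2$ of every Lie group vanishes. Otherwise Theorem \ref{thm principal} shows that $P_i$ is homogeneous for the presentation $M_i=(M_i\times M_i)/\Delta M_i$. The subgroup $M_i\times\{1\}$ acts simply transitively on the base, so each of its orbits in $P_i$ is a section. Thus all $P_i$ are trivial, and so is $E$.

(2) Let $N=E\times\R^k$. As $M$ is parallelizable, $N$ has a nonzero rational Pontryagin class of positive degree. Suppose that $N$ carries a complete metric of nonnegative sectional curvature whose soul $S$ has nonnegative curvature operator. The inclusion $S\subset N$ is a homotopy equivalence, so $S$ is homotopy equivalent to $M$.

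By the classification of simply connected closed manifolds with nonnegative curvature operator (see \cite{BW} and \cite[Section 1]{Wi}), $S$ is a Riemannian product of compact irreducible symmetric spaces and of manifolds diffeomorphic to spheres or complex projective spaces. So we may write $S=G/H$, with a metric as in Proposition \ref{prop stable}. That proposition and Lemma \ref{lem soul} show that the normal bundle $\nu$ of $S$ is stably equivalent to a homogeneous bundle. The bundle $TS$ is homogeneous as well. Therefore the rational Pontryagin classes of $TN|_S=TS\oplus\nu$ lie in the image $A$ of $H^*(BH,\Q)$ in $H^*(S,\Q)$.

By Cartan's description of the cohomology of symmetric spaces \cite{GHV}, the algebra $H^*(S,\Q)$ is the tensor product of the evenly graded algebra $A$ and an exterior algebra on generators of odd degree. But $H^*(S,\Q)\cong H^*(M,\Q)$ has no indecomposable elements of positive even degree. So $A=\Q$, and all rational Pontryagin classes of $N$ of positive degree vanish. This is a contradiction.
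\end{proof}

\end{document}
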